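\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{co}[tm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{~~\hbox{\rule{4pt}{8pt}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wm}{\widetilde{m}}
\newcommand{\wg}{\widehat{g}}
\newcommand{\dcc}{d_{\mathrm{CC}}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\allowdisplaybreaks

\begin{document}
\title{Sharp rates in the functional central limit theorem for non-symmetric random walks on nilpotent covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

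\begin{abstract}
Ishiwata, Kawabi and Namba proved a functional central limit theorem in H\"older topology for weakly asymmetric random walks on nilpotent covering graphs. We determine its speed. For every $0\le\alpha<1/2$, the best coupling of the rescaled walk with the limiting diffusion has $\alpha$-H\"older error of exact order $n^{\alpha-1/2}(\log n)^{1-\alpha}$, where the error involves all layers of the group. The proof extends the Koml\'os--Major--Tusn\'ady approximation to nilpotent groups, and it also gives a bound that is uniform in the strength of the asymmetry. In contrast, the logarithmic approximation fails for the Carnot--Carath\'eodory distance, already on the Heisenberg group. The same argument shows that no coupling, co-adapted or not, keeps two Heisenberg Brownian motions with different horizontal starting points at bounded distance in $L^q$, $q>1$.

\medskip\noindent
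{\bf AMS Classification (2020):} 60F17, 60G50, 60J10, 22E25
\end{abstract}

\section{Introduction}

A random walk on a periodic graph looks like a diffusion from far away, once the graph is placed in a space with dilations. Kotani and Sunada (see \cite{KS}) developed this picture for crystal lattices by means of harmonic realizations and the Albanese metric. Ishiwata \cite{I} carried it over to symmetric walks on covering graphs with a nilpotent covering group. For a non-symmetric walk the drift diverges under diffusive scaling, so it must be either subtracted or weakened. Both procedures were studied in \cite{IKK} for crystal lattices, and by Ishiwata, Kawabi and Namba \cite{IKN1,IKN2} for nilpotent covering graphs. The main theorem of \cite{IKN2} says that, if the asymmetry is reduced to size $n^{-1/2}$, the first $n$ steps converge after scaling to a diffusion with horizontal drift, in the $\alpha$-H\"older topology for $\alpha<1/2$. Its proof rests on tightness and gives no rate.

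Sharp rates are known at a fixed time. Namba \cite{N} obtained Edgeworth expansions for centered walks on covering graphs. B\'enard and Breuillard \cite{BB} proved Berry--Esseen bounds, and a qualitative invariance principle, for i.i.d.\ products with arbitrary drift. For whole trajectories, the question is closely tied to Donsker's theorem for rough paths \cite{BFH}. There, Coutin and Decreusefond \cite{CD} obtained rates against regular test functions, while Friz and Kifer \cite{FK} and Kifer \cite{K} constructed couplings with error $n^{-\delta}$, for some $\delta>0$, under general mixing conditions. The optimal error $n^{-1/2}\log n$ of Koml\'os, Major and Tusn\'ady \cite{KMT} (KMT) is available in the abelian case, by Zaitsev \cite{Z} for independent vectors and by Merlev\`ede--Rio \cite{MR} and Bashtova--Shashkin \cite{BS} for Markov chains and cumulative processes. These results do not control the higher layers of a nilpotent group, since the area is not a continuous function of the path. Davie \cite{D} and Flint \cite{F} applied the KMT method to L\'evy areas in a different situation, in which the two processes share their Gaussian increments.

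In this paper we find the exact order of the error in the theorem of \cite{IKN2}. It is
$$
r_n(\alpha):=n^{\alpha-1/2}(\log n)^{1-\alpha}\qquad(0\le\alpha<1/2),
$$
whatever the step of the group (Theorem \ref{main} and Corollary \ref{cor}). We know of no earlier optimal rate for trajectories of such walks in a non-abelian group. The coupling is not restricted to weak asymmetry: for any drift, it approximates all polynomial observables with relative error $n^{-1/2}\log n$ (Theorem \ref{drift}).

One may hope for more, namely that before scaling the walk and the diffusion stay within Carnot--Carath\'eodory distance $O(\log n)$. Theorem \ref{neg} disproves this in $L^q$, $q>1$. It also answers a question that Bonnefont and Juillet \cite{BJ} attribute to Kuwada \cite{Ku}: can two Heisenberg Brownian motions be coupled so as to remain at bounded distance? They gave a negative answer for co-adapted couplings, in $L^q$ with $q\ge2$. We obtain polynomial growth for all couplings and all $q>1$.

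Section 2 states the results. Section 3 lifts the walk to a free nilpotent group and proves a local limit theorem for its edge counts. Section 4 contains the main proofs. We couple the edge counts with a Brownian motion by the dyadic scheme of \cite{KMT}, and show that this coupling already matches the higher layers. The reason is that the error in the area splits into two parts, one centered with respect to scale and the other with respect to time. Section 5 gives examples.

The letters $c,C$ denote positive constants independent of $n$, and $\|\cdot\|_q$ is the $L^q$-norm. The letter $K$ denotes a random variable $K\ge1$ such that $\|K\|_q$ is bounded in $n$ for each $q<\infty$. All three may vary between occurrences.

\section{Framework and Results}

Let $\Gamma\ne\{1\}$ be a finitely generated torsion free nilpotent group of step $r$, and let $X=(V,E)$ be a $\Gamma$-covering of a finite graph $X_0=(V_0,E_0)$. An oriented edge $e$ goes from $o(e)$ to $t(e)$, its reverse is $\overline e$, and $E_x=\{e:o(e)=x\}$. A {\it transition probability} is a $\Gamma$-invariant function $p:E\to[0,1]$ with $\sum_{e\in E_x}p(e)=1$ and $p(e)+p(\overline e)>0$, whose chain on $X_0$ is irreducible. We write $m$ for the invariant probability on $V_0$, and $\wm(e)=p(e)m(o(e))$. The walk $(w_k)$ starts at a fixed vertex $x_*$ and crosses the edges $e_1,e_2,\dots$.

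Let $(G,\cdot)$ be the simply connected nilpotent Lie group containing $\Gamma$ as a lattice. We identify every such group with its Lie algebra by the exponential map. Write $\g=\g^{(1)}\oplus\dots\oplus\g^{(r)}$, where $\g^{(k)}\oplus\dots\oplus\g^{(r)}$ is the $k$-th term of the lower central series. Put $d_1=\dim\g^{(1)}$, and fix a Euclidean norm for which the layers are orthogonal. The dilation $\tau_\lambda$ multiplies the component $g^{(k)}$ by $\lambda^k$. The {\it limit group} has the product $g*h=\lim_{\lambda\to\infty}\tau_{1/\lambda}(\tau_\lambda g\cdot\tau_\lambda h)$ and the bracket $[\![\cdot,\cdot]\!]$. We call $G$ {\it stratified} if the two products agree, which is always so when $r\le2$.

A {\it periodic realization} is a $\Gamma$-equivariant map $\Phi:V\to G$. We put $d\Phi(e)=\Phi(o(e))^{-1}\cdot\Phi(t(e))$. Lemma \ref{lift} provides a realization $\Phi_p$ with $\Phi_p(x_*)=\mathbf 1_G$, smooth in $p$, for which the first two components of $\sum_{e\in E_x}p(e)d\Phi_p(e)$ do not depend on $x$. Set
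$$
b_p=\sum_{e\in E_0}\wm(e)\,d\Phi_p(e),\qquad
\Sigma_p=\sum_{e\in E_0}\wm(e)\big(d\Phi_p(e)^{(1)}-b_p^{(1)}\big)^{\otimes2}.
$$
In the terminology of \cite{IKN2}, $\Phi_p$ is modified harmonic, $b_p^{(1)}$ is the asymptotic direction $\rho_{\R}(\gamma_p)$, and $\Sigma_p^{-1}$ is the Albanese metric. If $p>0$, then $\Sigma_p$ is positive definite, because the set $\{d\Phi_p(e)^{(1)}\}$ is symmetric and spans $\g^{(1)}$.

Fix a transition probability $p_1$, and define
$$
p_0(e)=\frac12\Big(p_1(e)+\frac{m(t(e))}{m(o(e))}p_1(\overline e)\Big),\qquad p_\ve=p_0+\ve(p_1-p_0)\quad(0\le\ve\le1).
$$
The asymptotic direction of $p_\ve$ is $\ve\rho$, where $\rho=\rho_\R(\gamma_{p_1})$. Let $V_1,\dots,V_{d_1}$ be orthonormal for the Albanese metric of $p_0$. Let $\dcc$ be the associated Carnot--Carath\'eodory distance on $(G,*)$, and let $Y$ be the left invariant diffusion on $(G,*)$ given by
$$
dY_t=\sum_{i=1}^{d_1}V_i(Y_t)\circ dB^i_t+\rho(Y_t)\,dt,\qquad Y_0=\mathbf 1_G .
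$$
We take any family $(\Phi^{(\ve)})_{0\le\ve\le1}$ of periodic realizations such that

\medskip\noindent
{\bf (B)}: {\it $\sup_{0\le\ve\le1}|\Phi^{(\ve)}(x)|<\infty$ for each $x\in V$.}

\medskip\noindent
The proof in \cite{IKN2} uses two assumptions (A1), (A2) and a uniform bound on the corrector. Together these imply (B). We do not need the centering condition (A1), but some bound is indispensable (Section 5).

Let $\ve=n^{-1/2}$, let $w$ be the $p_\ve$-walk, and put $\xi_k=\Phi^{(\ve)}(w_k)$. For $s,t\in\mathcal D_n=\{0,1/n,\dots,1\}$ define
$$
\Y_t=\tau_{n^{-1/2}}(\xi_{nt}),\qquad \Y_{s,t}=\tau_{n^{-1/2}}(\xi_{ns}^{-1}\cdot\xi_{nt}),\qquad Y_{s,t}=Y_s^{-1}*Y_t .
$$
Thus the increments of each process are taken in its own group. We measure the error by
$$
\mathcal E_{n,\alpha}=\max_{t\in\mathcal D_n}|\Y_t-Y_t|+\max_{1\le k\le r}\ \max_{s<t\text{ in }\mathcal D_n}\frac{|\Y^{(k)}_{s,t}-Y^{(k)}_{s,t}|}{(t-s)^{k\alpha}} .
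$$

\begin{tm}\label{main}
Assume {\bf (B)}.

\noindent{\rm(1)} For each $n\ge2$ there is a coupling of the $p_{n^{-1/2}}$-walk with $Y$ such that
$$
\|\mathcal E_{n,\alpha}\|_q\le C(\alpha,q)\,r_n(\alpha)\qquad(0\le\alpha<1/2,\ 1\le q<\infty).
$$
{\rm(2)} There is $c>0$ such that $\PP(\mathcal E_{n,\alpha}\ge c\,r_n(\alpha))\to1$ for every sequence of couplings and every $0\le\alpha<1/2$.
\end{tm}

For continuous paths $y,y':[0,1]\to G$, consider the two distances
\begin{align*}
d_\alpha(y,y')&=|y_0-y_0'|+\sup_{s<t}\frac{|(y_t-y_s)-(y'_t-y'_s)|}{(t-s)^\alpha},\\
\varrho_\alpha(y,y')&=|y_0-y_0'|+\max_k\sup_{s<t}\frac{|(y_s^{-1}*y_t)^{(k)}-(y_s'^{-1}*y'_t)^{(k)}|}{(t-s)^{k\alpha}} .
\end{align*}
The first defines the topology used in \cite{BB}. The second is the inhomogeneous H\"older distance of rough path theory, which induces the Carnot--Carath\'eodory H\"older topology (cf.\ \cite[Chapter 8]{FV}).

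\begin{co}\label{cor}
Assume {\bf (B)}, and let $0\le\alpha<1/2$ and $1\le q<\infty$. For large $n$, the $L^q$-Wasserstein distance between the laws of $\Y$ and $Y$ lies between $c\,r_n(\alpha)$ and $C\,r_n(\alpha)$ in each of the following cases.

\noindent{\rm(1)} $G$ is arbitrary, $\Y$ is interpolated linearly, and the distance is $d_\alpha$.

\noindent{\rm(2)} $G$ is stratified, $\Y$ is interpolated by $\dcc$-geodesics, and the distance is $\varrho_\alpha$.
\end{co}

Without stratification, even convergence in $\varrho_\alpha$ can fail (Section 5).

The next theorem allows a drift of any size. Let $\mathcal P$ be a compact set of transition probabilities with a common support and with positive definite $\Sigma_p$. Examples are $\{p_\ve\}_{0\le\ve\le\ve_0}$ for $\ve_0<1$, and also for $\ve_0=1$ if $p_1>0$. For $p\in\mathcal P$, choose a basis $(V_i^p)$ of $\g^{(1)}$, smooth in $p$, with $\sum_i(V_i^p)^{\otimes2}=\Sigma_p$. Let $Z$ be the left invariant diffusion on $(G,\cdot)$ that starts at $\mathbf 1_G$ and has generator $\frac12\sum_i(V_i^p)^2+b_p$.

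\begin{tm}\label{drift}
Let $\Phi$ be a periodic realization. For $p\in\mathcal P$ and $n\ge2$, there is a coupling of the $p$-walk with $Z$ such that, for all $q<\infty$ and all polynomials $f$ on $\R\times\g$,
$$
\Big\|\max_{k\le n}\big|f(k,\Phi(w_k))-f(k,Z_k)\big|\Big\|_q\le C\,\frac{\log n}{\sqrt n}\ \sup_{t\le n}\|f(t,Z_t)\|_2 .
$$
The constant depends only on $X$, $\Phi$, $\mathcal P$, $q$ and the degree of $f$.
\end{tm}

Since $f$ may depend on $n$ and $p$, it can include any polynomial recentering and any linear normalization, such as those of \cite{IKN1} and \cite{BB}.

The last theorem shows that coordinates cannot be replaced by the intrinsic distance.

\begin{tm}\label{neg}
Let $G$ be the three-dimensional Heisenberg group, and let $Z$ start at $\mathbf 1_G$ and have generator $\frac12(V_1^2+V_2^2)$. Let $\xi$ be one of the following processes.

\noindent{\rm(a)} A random walk from $\mathbf 1_G$ whose step law $\mu$ is finitely supported, has mean zero in $\g$ and horizontal covariance $V_1^{\otimes2}+V_2^{\otimes2}$, and satisfies $\int P\,d\mu\neq0$ for some polynomial $P$ with $P\circ\tau_\lambda=\lambda^3P$.

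\noindent{\rm(b)} A process with the law of $g\cdot Z$, where $g^{(1)}\ne0$.

\noindent Then for each $q>1$ there is $c>0$ such that, for all large $n$, every coupling of $\xi$ and $Z$ satisfies
$$
\max_{k\le n}\|\dcc(\xi_k,Z_k)\|_q\ge n^{c}.
$$
\end{tm}

\section{Preliminaries}

\subsection{Lifting to a free nilpotent group}

Let $\f$ be the free nilpotent Lie algebra of step $r$ on generators $F_0,F_1,\dots,F_{d_1}$. Give $F_0$ the weight $2$, as is done for the drift in \cite{BB}, and give the other generators the weight $1$. Then $\f=\f_1\oplus\dots\oplus\f_{2r}$ is graded. We write $x^{[k]}$ for the components, and again $\tau_\lambda$ for the dilations, which are now automorphisms. Let $\wg$ be the diffusion on the group $\f$ given by
$$
d\wg_t=\sum_{i=1}^{d_1}F_i(\wg_t)\circ dB^i_t+F_0(\wg_t)\,dt,\qquad \wg_0=0 .
$$
It has moments of all orders, and $(\tau_{n^{-1/2}}\wg_{nt})_t$ has the same law as $\wg$.

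\begin{lm}\label{prod}
Suppose that $x_1,\dots,x_N,y_1,\dots,y_N\in\f$ and $\ell,\eta>0$ satisfy, for all $k$,
$$
\sum_i\big(|x_i^{[k]}|+|y_i^{[k]}|\big)\le\ell^k,\qquad\sum_i|x_i^{[k]}-y_i^{[k]}|\le\eta\ell^{k-1}.
$$
Then $x=x_1\cdots x_N$ and $y=y_1\cdots y_N$ satisfy $|x^{[k]}|+|y^{[k]}|\le C\ell^k$ and $|x^{[k]}-y^{[k]}|\le C\eta\ell^{k-1}$, with $C$ independent of $N$.
\end{lm}

\noindent{\bf Proof.} By dilation we may take $\ell=1$. In the truncated tensor algebra with a submultiplicative norm, all partial products of the $\exp x_i$ and of the $\exp y_i$ are bounded. Replacing one factor at a time gives $|\exp x-\exp y|\le C\eta$. The claim follows because the logarithm is a polynomial.\qed

\begin{lm}\label{lift}
The realizations $\Phi_p$ of Section {\rm2} exist. For $p\in\mathcal P$, let $\pi_p:\f\to\g$ be the homomorphism with $\pi_pF_0=b_p$ and $\pi_pF_i=V_i^p$. It has a linear right inverse $\iota_p$, bounded uniformly in $p$ and with values in the subalgebra generated by $\f_1$, such that $a(e):=F_0+\iota_p(d\Phi_p(e)-b_p)$ satisfies $\pi_pa(e)=d\Phi_p(e)$ and
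\begin{equation}\label{a}
\sum_{e\in E_x}p(e)a(e)^{[1]}=0,\quad\sum_{e\in E_x}p(e)a(e)^{[2]}=F_0,\quad\sum_{e\in E_0}\wm(e)(a(e)^{[1]})^{\otimes2}=\sum_{i=1}^{d_1}F_i^{\otimes2}.
\end{equation}
\end{lm}

\noindent{\bf Proof.} Start from any realization $\Phi$ with $\Phi(x_*)=\mathbf 1_G$. Multiplying it on the right by a function $u:V_0\to\g^{(k)}$ adds $u(t(e))-u(o(e))$ to $d\Phi(e)^{(k)}$ and does not change the lower components. So it suffices to solve a Poisson equation for the chain on $X_0$, first for $k=1$ and then for $k=2$. By irreducibility, the solution with $u(x_*)=0$ exists, is unique and is smooth in $p$.

The $V_i^p$ generate $\g$. Hence, for one value of $p$, we can choose a right inverse that sends $V_i^p$ to $F_i$ and sends $\g^{(k)}$ into the span of brackets of length at least $k$ in $F_1,\dots,F_{d_1}$. For the other values, compose it with the automorphism induced by the change of basis. The identities (\ref{a}) now follow from the definitions of $\Phi_p$, $b_p$ and $\Sigma_p$.\qed

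\subsection{A local limit theorem for edge counts}

Here and in Sections 4.1 and 4.2, we regard $w$ as a chain on $X_0$, and all constants are uniform in $p\in\mathcal P$. Let $E^+\subset E_0$ be the support of $p$. For $u\in\R^{E^+}$ put $u_x=\sum_{o(e)=x}u_e$ and $\partial u=\sum_eu_e(t(e)-o(e))$. Define
$$
\mathcal U=\Big\{u:\partial u=0,\ \sum_eu_e=0\Big\},\qquad
\mathcal Q(u)=\sum_{e\in E^+}\frac{(u_e-p(e)u_{o(e)})^2}{\wm(e)} .
$$
The space $\mathcal U$ has dimension $D=|E^+|-|V_0|$. By splitting an edge into parallel copies, we may assume $D\ge2$. The kernel $\mathcal K$ of $\mathcal Q$ has dimension $|V_0|$ and contains $\wm$. If $u\in\mathcal K\cap\mathcal U$, then $(u_x)$ is an invariant measure of total mass zero, so $u=0$. Therefore $\R^{E^+}=\mathcal U\oplus\mathcal K$. Let $\Pi$ be the projection onto $\mathcal U$, and equip $\mathcal U$ with the norm $|u|=\mathcal Q(u)^{1/2}$. The process
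$$
M_N=\Pi(\mathbf 1_{e_1}+\dots+\mathbf 1_{e_N})
$$
is a martingale with bounded increments for the filtration $(\mathcal F_N)$ of the walk, because the conditional mean of $\mathbf 1_{e_N}$ lies in $\mathcal K$.

Let $\Lambda_N(x,x')$ be the image under $\Pi$ of the set of $\mathsf c\in\mathbb Z^{E^+}$ with $\partial\mathsf c=x'-x$ and $\sum_e\mathsf c_e=N$. It is empty or a coset of the lattice $\Lambda=\mathcal U\cap\mathbb Z^{E^+}$. Its point $z=\Pi\mathsf c$ determines $\mathsf c$, and
\begin{equation}\label{count}
\mathsf c=N\wm+z+O(1).
\end{equation}
Indeed, $\mathsf c-N\wm-z$ is the unique element of $\mathcal K$ with boundary $x'-x$ and sum zero.

\begin{lm}\label{llt}
There are $c_0>0$, numbers $\kappa_{x'}\in[c,C]$, and a smooth function $\mathcal H(u)=\frac12|u|^2+O(|u|^3)$ near $0\in\mathcal U$, such that
$$
\PP_x(w_N=x',M_N=z)=\kappa_{x'}N^{-D/2}\exp\Big(-N\mathcal H\Big(\frac zN\Big)+O\Big(\frac{1+|z|}N\Big)\Big)
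$$
for large $N$ and all $z\in\Lambda_N(x,x')$ with $|z|\le c_0N$.
\end{lm}

\noindent{\bf Proof.} By (\ref{count}), all $\mathsf c_e$ are of order $N$. We use Whittle's formula \cite{W}, a form of the BEST theorem: the number of paths from $x$ to $x'$ that cross each edge $e$ exactly $\mathsf c_e$ times is
$$
\frac{\prod_{y\in V_0}\mathsf c_y!}{\prod_{e\in E^+}\mathsf c_e!}\ \sum_{T}\prod_{e\in T}\frac{\mathsf c_e}{\mathsf c_{o(e)}},
$$
where $T$ runs over the spanning trees directed towards $x'$. (A path corresponds to an ordering of the exits at each vertex such that the last exits from the vertices other than $x'$ form such a tree.) Multiply by $\prod_ep(e)^{\mathsf c_e}$ and apply Stirling's formula. With $\nu=\mathsf c/N$, the probability equals $N^{-D/2}e^{-N\mathcal H(\nu-\wm)+O(1/N)}$ times a smooth positive function of $\nu$, where
$$
\mathcal H(\nu-\wm)=\sum_{e\in E^+}\nu_e\log\frac{\nu_e}{p(e)\nu_{o(e)}} .
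$$
The function $\mathcal H$ and its gradient vanish at $0$, and its Hessian there is $\mathcal Q$. By (\ref{count}), replacing $\nu-\wm$ with $z/N$ changes $N\mathcal H$ by $O((1+|z|)/N)$.\qed

\subsection{Coupling with a Gaussian vector}

The following lemma is a multidimensional form of the quantile inequalities of \cite{KMT}; see \cite{Z} for related estimates.

\begin{lm}\label{quant}
Fix $D\ge2$, $A\ge1$, $0<\delta\le1/(100A)$ and $\vartheta>0$. Let $0<\eta\le1\le y$ and $R=\delta/\eta$. Suppose that a random vector $\Xi\in\R^D$ satisfies $\PP(|\Xi|>R)\le e^{-\vartheta R^2}$, and that on the ball $\{|x|\le R\}$ its law has a density proportional to $e^{-|x|^2/2+\psi(x)}$, where
$$
|\psi(x)|\le A\eta(y+|x|)(1+|x|^2).
$$
Then $\Xi$ can be coupled with a standard Gaussian vector $\N$ so that
\begin{equation}\label{q}
|\Xi-\N|\le C\eta\,(y^2+|\Xi|^2+|\N|^2),\qquad C=C(D,A,\delta,\vartheta).
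\end{equation}
\end{lm}

\noindent{\bf Proof.} Let $c_*>0$ be small in terms of $D,A,\delta,\vartheta$. Under any coupling, (\ref{q}) holds wherever $\max(y,|\Xi|,|\N|)\ge c_*R$. We may thus assume $y\le c_*R$, so that $R$ is large. For the same reason, on $\{|\Xi|>R\}$ we may replace the direction of $\Xi$ with an independent uniform one.

Let $\chi$ be the law of $|\N|$, and put $b(s)=A\eta(y+s)(1+s^2)$. For $0\le t\le c_*R$, $t\le s\le R$ and $\zeta=s^2-t^2$, we have
$$
b(s)-b(t)\le2A\eta(y+s)(1+\zeta)\le\min\big\{(1+\zeta)/8,\ C\eta(y+t)(1+\zeta)^2\big\}.
$$
Under $\chi$ conditioned on $s>t$, the mean of $e^{\zeta/4}$ is bounded uniformly in $t$. Moreover, $e^{-\vartheta R^2}$ and $\chi(R,\infty)$ are at most $\eta\chi(t,\infty)$. Consequently, for every unit vector $\omega$,
$$
\int_t^Re^{\psi(s\omega)}\chi(ds)=\chi(t,\infty)\,e^{O(b(t))}\qquad(0\le t\le c_*R).
$$
The case $t=0$ shows that the direction $\omega$ of $\Xi$ has density $1+O(\eta y)$ with respect to the uniform law $\sigma$. The conditional law $\chi_\omega$ of $|\Xi|$ then satisfies
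$$
\chi_\omega(0,t]=\chi(0,t]\,e^{O(\eta y)}\quad(t\le1),\qquad
\chi_\omega(t,\infty)=\chi(t,\infty)\,e^{O(\eta(y+t)t^2)}\quad(1\le t\le c_*R).
$$
We have $\frac d{dt}\log\chi(0,t]\ge c$ on $(0,2]$ and $-\frac d{dt}\log\chi(t,\infty)\ge ct$ on $[1/2,\infty)$. So the quantile coupling of $\chi_\omega$ with $\chi$ moves a point $t\le c_*R$ by at most $C\eta(y+t)(1+t)$. It produces a radius with law $\chi$, independent of $\omega$.

By the isoperimetric inequality on the sphere, the closed $s$-neighborhood of a closed set $S$ satisfies $\sigma(S^s)\ge\sigma(S)+cs\min\{\sigma(S),1-\sigma(S)\}$ for $s\le1$. Hence $\PP(\omega\in S)\le\sigma(S^s)$ for all closed $S$, with $s=C\eta y$. By Strassen's theorem \cite{S}, $\omega$ can be coupled with a uniform direction at distance at most $s$. We do this independently of the new radius. The product of the new radius and the new direction is the required $\N$.\qed

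\section{Proof of main results}

\subsection{The dyadic coupling}

Let $n=2^L$. The letters $I,J,H$ denote dyadic subintervals of $[0,n]$ of length at least one. The left and right halves of $I$ are $I'$ and $I''$. We write $M_I$ for the increment of $M$ over $I$, and put
$$
\mathsf d_I=(w_{\min I},w_{\max I},M_I),\qquad y_I=|M_I|/\sqrt{|I|}.
$$

Let $|I|=2N$, and condition on $\mathsf d_I=(x,x'',z)$ and on the vertex $x'$ visited at the midpoint. Then $u=M_{I'}-z/2$ ranges over a coset of $\Lambda$, with probabilities proportional to
$$
\PP_x(w_N=x',M_N=z/2+u)\ \PP_{x'}(w_N=x'',M_N=z/2-u).
$$
Add to $u$ an independent point, uniform in a fixed fundamental cell of $\Lambda$, and divide by $\sqrt{N/2}$. Call the result $\Xi$. By Taylor's formula,
$$
N\Big\{\mathcal H\Big(\frac{z/2+u}N\Big)+\mathcal H\Big(\frac{z/2-u}N\Big)-2\mathcal H\Big(\frac z{2N}\Big)\Big\}=\frac{|u|^2}N\Big(1+O\Big(\frac{|z|+|u|}N\Big)\Big).
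$$
Suppose that $N$ is large and $|z|\le c_1N$. By Lemma \ref{llt}, $\Xi$ satisfies the density hypothesis of Lemma \ref{quant} with $\eta=N^{-1/2}$, $y=1+|z|/\sqrt N$, and one constant $A$ for all small $\delta$ and $c_1$. Fix $\delta$. By Azuma's inequality, the total weight of $\{|\Xi|>R\}$ is at most $\PP_x(|M_N|\ge\delta N/2)\le Ce^{-c\delta^2N}$. A single point $u=O(1)$ has weight at least $cN^{-D}e^{-Cc_1^2N}$. So the tail hypothesis holds when $c_1$ is small, and we obtain (\ref{q}). If $N$ is bounded or $|z|>c_1N$, then $\eta y\ge c$ and (\ref{q}) holds for any coupling.

Take independent uniform variables $\upsilon_I$ and $\upsilon_*$, independent of the walk. We have shown that there is a function $\N_I$ of $(\mathsf d_{I'},\mathsf d_{I''},\upsilon_I)$ which is standard Gaussian in $\mathcal U$ conditionally on $\mathsf d_I$, and for which
\begin{equation}\label{h}
h_I:=M_{I'}-\tfrac12M_I-\tfrac12\sqrt{|I|}\,\N_I\quad\text{satisfies}\quad|h_I|\le C(1+y_{I'}^2+y_{I''}^2+|\N_I|^2).
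\end{equation}
Apply the same argument to $M_n/\sqrt n$ given $w_n$, with $y=1$. It gives a standard Gaussian function $\N_*$ of $(\mathsf d_{[0,n]},\upsilon_*)$ with
\begin{equation}\label{root}
|M_n-\sqrt n\,\N_*|\le C(1+y_{[0,n]}^2+|\N_*|^2).
\end{equation}

Let $\mathcal G_j$ be generated by the $\mathsf d_I$ with $|I|=2^j$, the $\upsilon_I$ with $|I|>2^j$, and $\upsilon_*$. Given $\mathcal G_j$, the pieces of the walk on the intervals of length $2^j$ are independent, and the law of each depends only on its own $\mathsf d_I$. Hence the $\N_I$ with $|I|=2^j$ are independent of each other and of $\mathcal G_j$. They are also $\mathcal G_{j-1}$-measurable, so all our Gaussian vectors are independent. Set $W_n=\sqrt n\,\N_*$ and $W_{I'}=\frac12W_I+\frac12\sqrt{|I|}\,\N_I$, and fill in the unit intervals with independent bridges. By L\'evy's construction, $W$ is a standard Brownian motion in $\mathcal U$. The increment $W_I$ is $\mathcal G_j$-measurable if $|I|\ge2^j$.

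For integers $0\le s<t\le n$, let $\mathcal I(s,t)$ be the partition of $[s,t]$ into maximal dyadic intervals. It contains at most two intervals of each length.

\begin{lm}\label{first}
We have $\|M_I-W_I\|_q\le C(q)$ for all $I$, and
$$
\max_{s<t}\sum_{I\in\mathcal I(s,t)}|M_I-W_I|\le K\log n .
$$
\end{lm}

\noindent{\bf Proof.} Put $R_I=M_I-W_I$. Then $R_{I'}=\frac12R_I+h_I$ and $R_{I''}=\frac12R_I-h_I$. Azuma's inequality gives $\E[e^{cy_I^2}\mid\mathcal F_{\min I}]\le2$. The first claim follows from (\ref{h}) and (\ref{root}).

Consider a chain $I_0\subset\dots\subset I_L=[0,n]$ with $|I_j|=2^j$, and let $J_j$ be the other half of $I_{j+1}$. Since $y_{I_j}\le C+\sum_{i<j}2^{(i-j)/2}y_{J_i}$, we obtain
$$
S:=\sum_j|R_{I_j}|+\sum_j|R_{J_j}|\le C\Big(L+\sum_jy_{J_j}^2+|\N_*|^2+\sum_{j\ge1}|\N_{I_j}|^2\Big).
$$
The $J_j$ do not overlap, and the Gaussian vectors are independent. So $\E e^{cS}\le C^L$ by the Cauchy--Schwarz inequality. There are $2^L$ chains, and hence $\max S\le KL$. Finally, each member of $\mathcal I(s,t)$ is an $I_j$ or a $J_j$ for the chain of $[s,s+1]$ or of $[t-1,t]$.\qed

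\subsection{The higher layers}

Let $a$ be as in Lemma \ref{lift}, and put $g_t=a(e_1)\cdots a(e_t)$. By (\ref{a}), the linear extension of $e\mapsto a(e)^{[1]}$ vanishes on $\mathcal K$, so $g_t^{[1]}=a^{[1]}(M_t)$. A linear form $\varphi$ that vanishes on $\mathcal K$ has squared norm $\sum_e\wm(e)\varphi(\mathbf 1_e)^2$ on $\mathcal U$, by the definition of $\mathcal Q$ and the Cauchy--Schwarz inequality. Hence $B=a^{[1]}(W)$ is a standard Brownian motion in $\f_1$. We let it drive $\wg$, and write $g_{s,t}=g_s^{-1}g_t$ and $\wg_{s,t}=\wg_s^{-1}\wg_t$.

\begin{pr}\label{key}
Let $0<\theta<1/2$. For all integers $0\le s<t\le n$ and all $k$, with $\ell=\sqrt n\,((t-s)/n)^\theta$,
\begin{gather}
|g^{[k]}_{s,t}|+|\wg^{[k]}_{s,t}|\le K\ell^k,\qquad|g^{[k]}_{s,t}-\wg^{[k]}_{s,t}|\le K\ell^{k-1}\log n,\label{k1}\\
|g^{[1]}_{s,t}|+|\wg^{[1]}_{s,t}|\le K\sqrt{(t-s)\log n}.\label{k2}
\end{gather}
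\end{pr}

\noindent{\bf Proof.} The bound (\ref{k2}) follows from Azuma's inequality and a union bound. Below, $q\ge2$ is arbitrary. We use H\"older's inequality without comment, and also Burkholder's inequality $\|\sum\zeta_i\|_q\le C(\sum\|\zeta_i\|_q^2)^{1/2}$ for martingale differences. Write $g_I,\wg_I$ for the increments over $I$, and $\Delta_I=g_I-\wg_I$. We first prove
\begin{equation}\label{dy}
\|g_I^{[k]}\|_q+\|\wg_I^{[k]}\|_q\le C|I|^{k/2},\qquad\|\Delta_I^{[k]}\|_q\le C|I|^{(k-1)/2}\log(2|I|).
\end{equation}
Note that Lemma \ref{first} gives the stronger bound $\|\Delta^{[1]}_I\|_q\le C$.

\head{Step 1.} The first bound in (\ref{dy}) holds for $\wg$ by scaling. By (\ref{a}), $g_{s,t}^{[1]}$ and $g_{s,t}^{[2]}-(t-s)F_0$ are martingales in $t$, with differences $O(1)$ and $O(1+|g^{[1]}_{s,t}|)$. This settles $k\le2$. By the Campbell--Baker--Hausdorff formula,
\begin{equation}\label{cbh}
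g_I^{[k]}=g_{I'}^{[k]}+g_{I''}^{[k]}+\mathcal R_k(g_{I'},g_{I''}),
\end{equation}
where $\mathcal R_k$ is a homogeneous polynomial of weight $k$ in the components of weight less than $k$. For $k\ge3$ we have $2^{k/2}>2$, so the bound follows by iterating (\ref{cbh}) and by induction on $k$.

\head{Step 2.} We estimate $\Delta^{[2]}_I$. Put $T_J=\frac12[g_{J'}^{[1]},g_{J''}^{[1]}]$ if $|J|\ge2$, and $T_J=g_J^{[2]}-F_0$ if $|J|=1$. Define $\widehat T_J$ in the same way from $\wg$. Then
$$
\Delta_I^{[2]}=\sum_{J\subset I}(T_J-\widehat T_J),\qquad\|T_J-\widehat T_J\|_q\le C|J|^{1/2}.
$$
Let $|J|=2^j$. Then $\E[\widehat T_J\mid\mathcal G_j]=0$. For $j\ge1$, this is because $\widehat T_J$ is bilinear in $\N_J$ and $W_J$. For $j=0$, it is because the L\'evy area has mean zero given the increment. We can therefore write
$$
T_J-\widehat T_J=P_J+Q_J,\qquad P_J:=\E[T_J-\widehat T_J\mid\mathcal G_j]=\E[T_J\mid\mathsf d_J].
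$$
Both parts have $L^q$-norm at most $C|J|^{1/2}$, and they have the following properties.
\begin{itemize}
\item[(i)] Given $\mathcal G_j$, the $Q_J$ with $|J|=2^j$ are independent and centered.
\item[(ii)] $P_J$ is $\mathcal F_{\max J}$-measurable, and $\E[P_J\mid\mathcal F_{\min J}]=\E[T_J\mid w_{\min J}]=0$ by (\ref{a}).
\end{itemize}
By Burkholder's inequality, each length $2^j$ contributes at most $C|I|^{1/2}$ to $\|\Delta_I^{[2]}\|_q$. This proves (\ref{dy}) for $k=2$.

\head{Step 3.} We estimate $\Delta^{[3]}_I$. We have $\mathcal R_3(x,y)=\frac12[x^{[1]},y^{[2]}]+\frac12[x^{[2]},y^{[1]}]$ plus a cubic polynomial in $x^{[1]},y^{[1]}$. Iterating (\ref{cbh}) gives
$$
\Delta_I^{[3]}=\sum_{J\subset I}S_J+\frac12\sum_{J\subset I,\ |J|\ge2}\Big([g_{J'}^{[1]},\Delta_{J''}^{[2]}]+[\Delta_{J'}^{[2]},g_{J''}^{[1]}]\Big).
$$
Here $S_J=\Delta_J^{[3]}$ if $|J|=1$, and otherwise every term of $S_J$ contains a factor $\Delta^{[1]}_{J'}$ or $\Delta^{[1]}_{J''}$. Thus $\|S_J\|_q\le C|J|$, and the first sum has norm at most $C|I|\log(2|I|)$.

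In the second sum, expand each $\Delta^{[2]}$ into the terms $P_H+Q_H$. Fix $i<j$, and collect the terms with $|H|=2^i$ and $|J|=2^j$. There are $|I|/2^i$ terms containing some $Q_H$. Each has norm at most $C2^{(i+j)/2}$, and its other factor is $\mathcal G_i$-measurable. By (i), their sum has norm at most $C(2^j|I|)^{1/2}$. The remaining terms form the sum over $J$ of
$$
\Big[g_{J'}^{[1]},\sum_{H\subset J''}P_H\Big]+\Big[\sum_{H\subset J'}P_H,\ g_{J''}^{[1]}\Big].
$$
By (ii), this variable has norm at most $C2^j$, is $\mathcal F_{\max J}$-measurable, and is centered given $\mathcal F_{\max J'}$. So this sum also has norm at most $C(2^j|I|)^{1/2}$. Summing over $i<j\le\log_2|I|$ proves (\ref{dy}) for $k=3$.

\head{Step 4.} For $k\ge4$ no cancellation is needed, as in Lyons' extension theorem \cite{L}. By (\ref{cbh}) and induction on $k$,
$$
\|\Delta_I^{[k]}\|_q\le\|\Delta_{I'}^{[k]}\|_q+\|\Delta_{I''}^{[k]}\|_q+C|I|^{(k-1)/2}\log(2|I|).
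$$
Since $2^{(k-1)/2}>2$, this completes the proof of (\ref{dy}).

\head{Step 5.} Put $\ell_j=\sqrt n\,(2^j/n)^\theta$. By (\ref{dy}), the variables
$$
\max_{|I|=2^j}\frac{|g_I^{[k]}|+|\wg_I^{[k]}|}{\ell_j^k}\quad(k\ge1),\qquad\max_{|I|=2^j}\frac{|\Delta_I^{[k]}|}{\ell_j^{k-1}\log n}\quad(k\ge2)
$$
have $L^q$-norm at most $C(2^j/n)^{1/2-\theta-1/q}$. For large $q$ this is summable over $j\le L$, so one $K$ bounds them all. Now sum over $I\in\mathcal I(s,t)$. The sums are geometric, except the sum of the $|\Delta_I^{[1]}|$, which Lemma \ref{first} controls. Lemma \ref{prod}, with $K\ell$ in place of $\ell$ and $\eta=K\log n$, gives (\ref{k1}).\qed

\medskip
For arbitrary $n\ge2$, we use the coupling for the next power of two. Proposition \ref{key} remains valid.

A general realization has the form $\Phi=\Phi_p\cdot\psi$ with $\psi:V_0\to G$, and $\psi$ is uniformly bounded in the situations of Theorems \ref{main} and \ref{drift}. Put $\widetilde g_t=g_t\cdot\iota_p\psi(w_t)$, so that $\pi_p\widetilde g_t=\Phi(w_t)$. Apply Lemma \ref{prod} to the triples $(-\iota_p\psi(w_s),g_{s,t},\iota_p\psi(w_t))$ and $(0,\wg_{s,t},0)$. Since $\ell\ge1$, Proposition \ref{key} holds for $\widetilde g$ as well. Set
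$$
x_t=\tau_{n^{-1/2}}\widetilde g_{nt},\qquad\widehat x_t=\tau_{n^{-1/2}}\wg_{nt}.
$$
For $s<t$ in $\mathcal D_n$ we obtain
\begin{equation}\label{x}
|x^{[k]}_{s,t}|+|\widehat x^{[k]}_{s,t}|\le K(t-s)^{k\theta},\qquad|x^{[k]}_{s,t}-\widehat x^{[k]}_{s,t}|\le K\frac{\log n}{\sqrt n}(t-s)^{(k-1)\theta}.
\end{equation}
Taking $s=0$ and omitting the first factor of each triple, we also get
\begin{equation}\label{x0}
|x_t|+|\widehat x_t|\le K,\qquad|x_t-\widehat x_t|\le Kn^{-1/2}\log n\qquad(t\in\mathcal D_n).
\end{equation}

\subsection{Proof of Theorems \ref{main} and \ref{drift}}

\noindent{\bf Proof of Theorem \ref{main}.} (1) Take $\mathcal P=\{p_\ve:0\le\ve\le2^{-1/2}\}$, with $V_i^{p_0}=V_i$, and let $\ve=n^{-1/2}$. Since $d\Phi(\overline e)=-d\Phi(e)$ and $p_0$ is symmetric, $b_{p_0}=0$. By smoothness, $b_{p_\ve}=O(\ve)$ and $V_i^{p_\ve}=V_i+O(\ve)$.

The map $\pi_n=\tau_\ve\circ\pi_{p_\ve}\circ\tau_{1/\ve}$ is a homomorphism from $\f$ to $\g$ with the bracket $\tau_\ve[\tau_{1/\ve}\,\cdot,\tau_{1/\ve}\,\cdot]=[\![\cdot,\cdot]\!]+O(\ve)$. It sends $F_i$ to $V_i+O(\ve)$. Since $b_{p_\ve}^{(1)}=\ve\rho$, it sends $F_0$ to $\ve^{-2}\tau_\ve b_{p_\ve}=\rho+O(\ve)$. Hence $\pi_n=\pi_\infty+O(\ve)$, where $\pi_\infty:\f\to(\g,[\![\cdot,\cdot]\!])$ is the homomorphism with $F_0\mapsto\rho$ and $F_i\mapsto V_i$. The process $Y=\pi_\infty\widehat x$ has the required law, and
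$$
\Y_{s,t}-Y_{s,t}=\pi_\infty(x_{s,t}-\widehat x_{s,t})+(\pi_n-\pi_\infty)x_{s,t}.
$$
For $l<k$, the block $\f_l\to\g^{(k)}$ of $\pi_\infty$ vanishes, and that of $\pi_n$ is $O(\ve^{k-l})$. Also $\ve\le(t-s)^\theta$ on $\mathcal D_n$. So (\ref{x}) gives
\begin{equation}\label{y}
|\Y^{(k)}_{s,t}|+|Y^{(k)}_{s,t}|\le K(t-s)^{k\theta},\qquad|\Y^{(k)}_{s,t}-Y^{(k)}_{s,t}|\le K\frac{\log n}{\sqrt n}(t-s)^{(k-1)\theta}.
\end{equation}
Likewise, (\ref{x0}) gives $|\Y_t-Y_t|\le Kr_n(0)$.

Choose $\theta\in(\alpha,1/2)$. For $k\ge2$ we have $(k-1)\theta-k\alpha\ge\theta-2\alpha$. The $k$-th layer therefore contributes to $\mathcal E_{n,\alpha}$ at most
$$
Kn^{\max(0,2\alpha-\theta)-1/2}\log n\le CKr_n(\alpha).
$$
For $k=1$, we combine (\ref{y}) with (\ref{k2}); the drift adds only $O(t-s)$. This gives
$$
|\Y^{(1)}_{s,t}-Y^{(1)}_{s,t}|\le K\Big(\frac{\log n}{\sqrt n}\Big)^{1-2\alpha}\big((t-s)\log n\big)^{\alpha}=Kr_n(\alpha)(t-s)^\alpha .
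$$

(2) We use the classical argument of Erd\H{o}s and R\'enyi \cite{ER}. Let $A>0$ bound all $|d\Phi^{(\ve)}(e)^{(1)}|$, and put $T=\lceil c_2\log n\rceil$. Over $T$ steps, $|\Y^{(1)}_{s,t}|\le AT/\sqrt n$. If $c_2$ is small, the Gaussian vector $Y^{(1)}_{s,t}$ has norm at least $2AT/\sqrt n$ with probability at least $n^{-1/2}$. There are $\lfloor n/T\rfloor$ independent such increments, so with probability tending to one this happens for one of them. On that event, $\mathcal E_{n,\alpha}\ge ATn^{-1/2}(T/n)^{-\alpha}\ge c\,r_n(\alpha)$.\qed

\head{Proof of Corollary \ref{cor}.} The lower bound just proved uses only increments of the first layer, so it applies to both distances. For the upper bounds, put $\omega(h)=\sqrt{h\log(2/h)}$. L\'evy's modulus of continuity states that $\dcc(Y_s,Y_t)\le K\omega(t-s)$ (cf.\ \cite[Chapter 13 and Appendix A]{FV}).

In case (2), the same bound holds for $\Y$ when $t-s\le2/n$. Such pairs contribute to $\varrho_\alpha$ at most $\max_k(Kn^{\alpha-1/2}\sqrt{\log n})^k\le Kr_n(\alpha)$. A longer interval consists of a grid interval and two pieces of length at most $1/n$. By Lemma \ref{prod}, whose proof applies to any graded group, and by (\ref{y}), these pieces change the $k$-th component of either increment by at most $K\omega(1/n)(t-s)^{(k-1)\theta}$. After division by $(t-s)^{k\alpha}$, this is at most $Kn^\alpha\omega(1/n)\le Kr_n(\alpha)$.

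In case (1), let $s<t$ lie in $\mathcal D_n$. Then $Y_t=Y_s*Y_{s,t}$, while $\Y_t$ is the product of $\Y_s$ and $\Y_{s,t}$ for a polynomial group law whose coefficients differ from those of $*$ by $O(n^{-1/2})$. Hence
$$
|(\Y_t-\Y_s)-(Y_t-Y_s)|\le K|\Y_{s,t}-Y_{s,t}|+K\big(n^{-1/2}+|\Y_s-Y_s|\big)|Y_{s,t}|\le Kr_n(\alpha)(t-s)^\alpha.
$$
Over times $h\le2/n$, both paths move by at most $K\omega(h)$. This extends the bound to all $s<t$.\qed

\head{Proof of Theorem \ref{drift}.} Take $Z=\pi_p\wg$. Let $\mathsf t(x)$ be the coefficient of $F_0$ in $x\in\f$, and define the polynomial $P(x)=f(n\mathsf t(x),\pi_p\tau_{\sqrt n}x)$. Since $\mathsf t(x_t)=\mathsf t(\widehat x_t)=t$, we have
$$
P(x_t)=f(nt,\Phi(w_{nt})),\qquad P(\widehat x_t)=f(nt,Z_{nt}).
$$
By (\ref{x0}), the difference is at most $K\|P\|n^{-1/2}\log n$, for any fixed norm on the polynomials of the given degree. It remains to show that $\sup_{t\le1}\|P(\wg_t)\|_2$ is such a norm; its definition involves neither $n$ nor $p$.

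Suppose that it vanishes. By the support theorem, $P$ vanishes at all products of elements $t_i(F_0+u_i)$ with $u_i\in\f_1$, $t_i>0$ and $\sum t_i\le1$. Being a polynomial, it vanishes at these products for all real $t_i$. They exhaust the group, since $F_0+\f_1$ generates $\f$. Hence $P=0$.\qed

\subsection{Proof of Theorem \ref{neg}}

Use the basis $V_1,V_2,[V_1,V_2]$, so that $G=\R^2\times\R$ and
$$
(x,z)(x',z')=\big(x+x',z+z'+\tfrac12\langle Jx,x'\rangle\big),
$$
where $J$ is now the rotation by $\pi/2$. We construct a nonlinear average of a path which contracts distances near a typical Brownian path, but still separates the laws of $\xi$ and $Z$. Fix $q_1\in(1,q)$, and define $\beta$ by $1/q_1=1/q+1/\beta$. It suffices to bound $R=\max_{k\le2n}\|\dcc(\xi_k,Z_k)\|_q$ from below by a power of $n$.

\head{Step 1.} For $g_0,g_1,g_2\in G$, write $u_i=g_{i-1}^{-1}g_i=(x_i,z_i)$, and set
$$
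\Theta(g_0,g_1,g_2)=g_0\cdot(\phi(u_1,u_2),0),\qquad\phi=\tfrac23x_1+\tfrac13x_2-\kappa(z_1Jx_1+z_2Jx_2).
$$
In left invariant frames, the differential of $\Theta$ in $g_i$ is a $3\times3$ matrix $\mathsf A_i(u_1,u_2)$. Let $A_i$ be its horizontal $2\times2$ block. Horizontal variations $h_i$ of the $g_i$ change $x_i$ by $h_i-h_{i-1}$ and $z_i$ by $\frac12\langle Jx_i,h_{i-1}+h_i\rangle$. With $S_i=(Jx_i)^{\otimes2}$, this gives
\begin{gather*}
A_0=\tfrac13I+\kappa z_1J-\tfrac\kappa2S_1,\qquad A_2=\tfrac13I-\kappa z_2J-\tfrac\kappa2S_2,\\
A_1=\tfrac13I+\kappa(z_2-z_1)J-\tfrac\kappa2(S_1+S_2).
\end{gather*}
The right derivative at $\kappa=0$ of the operator norm $|A_i|$ is the largest eigenvalue of the symmetric part of the coefficient of $\kappa$. It is $0$ for $i=0,2$. It is negative for $i=1$ when $x_1,x_2$ are linearly independent. So if $u_1,u_2$ are independent copies of $Z_1$, dominated convergence gives
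\begin{equation}\label{contr}
\sum_{i=0}^2\big\||A_i(u_1,u_2)|\big\|_{2\beta}<1
\end{equation}
for some small $\kappa>0$. Multiply $\phi$ by a smooth cutoff with gradient at most one that equals one on a large ball. Then (\ref{contr}) persists, again by dominated convergence. From now on $\phi$ has compact support, so the $\mathsf A_i$ are smooth and constant outside a compact set.

\head{Step 2.} Let $L\ge16$ be an integer, and put $T_j=L^j\lceil n^{1/4}\rceil$ for $j\ge-1$. For a sequence $y=(y_t)$ in $G$, define $\Theta^0_t=y_t$ and
$$
\Theta_t^{j+1}=\tau_{\sqrt{T_j}}\,\Theta\big(\tau_{1/\sqrt{T_j}}\Theta^j_t,\ \tau_{1/\sqrt{T_j}}\Theta^j_{t+T_j},\ \tau_{1/\sqrt{T_j}}\Theta^j_{t+2T_j}\big).
$$
Then $y_t^{-1}\Theta^j_t(y)$ depends only on the increments of $y$ after time $t$. Since $\phi$ is bounded,
\begin{equation}\label{near}
\dcc(y_t,\Theta_t^j(y))\le C\sqrt{T_{j-1}},
\end{equation}
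with $C$ independent of $L$. Let $d_{(j)}$ be the left invariant Riemannian distance with squared norm $|h|^2+L^{1/2}v^2/T_j$ on tangent vectors $(h,v)$. Note that $d_{(j)}\le\dcc$.

Fix $N\ge1$ with $3T_N\le n$. By the chain rule, the differential of $\Theta_n^N$ is a sum over $\sigma=(\sigma_0,\dots,\sigma_{N-1})\in\{0,1,2\}^N$ of products $\mathsf M_{N-1}\cdots\mathsf M_0$. Here $t_j=n+\sum_{i>j}\sigma_iT_i$, and $\mathsf M_j$ is the differential of $\Theta^{j+1}_{t_j}$ in its argument $\Theta^j_{t_{j-1}}$. In orthonormal frames for $d_{(j)}$ and $d_{(j+1)}$, it is $\mathsf A_{\sigma_j}$ multiplied on both sides by $\mathrm{diag}(1,1,L^{-1/4})$. Hence $|\mathsf M_j|\le|A_{\sigma_j}|+CL^{-1/4}\le C$.

At each of the $3^N$ times $t$ involved, join $Z_t$ to $\xi_t$ by a $\dcc$-geodesic. Let $\Omega$ be the event that all these geodesics have length at most $\sqrt{T_{-1}}$. We bound $\mathsf M_j$ on $\Omega$, uniformly along the geodesics.

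Fix $\sigma$. The intervals $H_j=[t_j,t_j+3T_j]$ increase with $j$. Put
$$
\zeta_j=T_j^{-1/4}\sup_{s,t\in H_j}\frac{\dcc(Z_s,Z_t)}{|t-s|^{1/4}} .
$$
Let $U_j$ be the pair of increments of $Z$ over $[t_j+(i-1)T_j+3T_{j-1},\,t_j+iT_j]$, $i=1,2$, dilated by $T_j^{-1/2}$. These intervals lie in $H_j$ and do not overlap $H_{j-1}$. So the $U_j$ are independent, and each is a pair of independent copies of $Z_{1-3/L}$. By (\ref{near}), the arguments of $A_{\sigma_j}$ differ from $U_j$ by left and right factors of $\dcc$-norm at most $CL^{-1/4}(1+\zeta_j)$. Since $A_{\sigma_j}$ is smooth and constant outside a compact set,
$$
|\mathsf M_j|\le|A_{\sigma_j}(U_j)|+CL^{-1/4}(1+\zeta_j)\le\big(|A_{\sigma_j}(U_j)|+CL^{-1/8}\big)\exp(L^{-1/8}\zeta_j).
$$
H\"older norms are subadditive under concatenation, so $\zeta_j\le\zeta'_j+L^{-1/4}\zeta_{j-1}$. Here $\zeta_j'$ is the sum of the corresponding norms on the components of $H_j\setminus H_{j-1}$, and $\zeta_0'=\zeta_0$. The $\zeta_j'$ are independent with uniformly Gaussian tails, and $\sum\zeta_j\le2\sum\zeta_j'$. By the Cauchy--Schwarz inequality, our bound for $\prod_j|\mathsf M_j|$ has $L^\beta$-norm at most
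$$
\prod_{j=0}^{N-1}\Big(\big\||A_{\sigma_j}(u_1,u_2)|\big\|_{2\beta}+o(1)\Big),
$$
where $o(1)$ depends only on $L$ and tends to $0$ as $L\to\infty$. By (\ref{contr}), we can fix $L$ so that the sum of these products over $\sigma$ is at most $\lambda^N$, with $\lambda<1$.

Outside $\Omega$ we use $|\mathsf M_j|\le C$, and Markov's inequality gives $\PP(\Omega^c)\le C3^NRn^{-1/8}$. Integrating along the geodesics and applying H\"older's inequality, we obtain
\begin{equation}\label{up}
\mathcal D:=\big\|d_{(N)}(\Theta_n^N(\xi),\Theta_n^N(Z))\big\|_{q_1}\le R\lambda^N+RC^N(Rn^{-1/8})^{1/\beta}.
\end{equation}
Take $N=\lfloor c_3\log n\rfloor$, with $c_3>0$ so small that $L^N\le n^{1/4}$ and $C^N\le n^{1/(16\beta)}$. The theorem follows from (\ref{up}) once we show that $\mathcal D\ge c$.

\head{Step 3.} In case (b), $\Theta_n^N(\xi)$ has the law of $g\cdot\Theta_n^N(Z)$. The horizontal projection is $1$-Lipschitz for $d_{(N)}$. Comparing means gives $\mathcal D\ge|g^{(1)}|$.

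In case (a), $\xi_n$ and $Z_n$ have the same moments of homogeneous degrees one and two. Those of degree one vanish, and those of degree two are proportional to $n$. By symmetry $\E P(Z_n)=0$. By induction $\E P(\xi_n)=n\int P\,d\mu$, since each mixed term contains a centered factor of degree one. Hence there is a linear form $l$ in the horizontal coordinates such that $f=P-nl$ satisfies
$$
\E f(\xi_ng)=n\int P\,d\mu+P(g),\qquad\E f(Z_ng)=P(g)\qquad(g\in G).
$$
For either process $y$, the element $y_n^{-1}\Theta_n^N(y)$ is independent of $y_n$. By (\ref{near}), its $\dcc$-norm is $O(n^{1/4})$. Therefore
$$
\E f(\Theta_n^N(\xi))-\E f(\Theta_n^N(Z))=n\int P\,d\mu+O(n^{3/4}).
$$
On the other hand, $f=n^{3/2}(P-l)\circ\tau_{n^{-1/2}}$. Since $T_N\le n$, the map $\tau_{n^{-1/2}}$ is $n^{-1/2}$-Lipschitz from $d_{(N)}$ to the standard left invariant Riemannian distance. So
$$
|f(g)-f(g')|\le Cn\big(1+|\tau_{n^{-1/2}}g|+|\tau_{n^{-1/2}}g'|\big)^{C}d_{(N)}(g,g').
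$$
At $g=\Theta_n^N(\xi)$ and $g'=\Theta^N_n(Z)$, the bracket has bounded moments of all orders. H\"older's inequality gives $n|\int P\,d\mu|-Cn^{3/4}\le Cn\mathcal D$, and hence $\mathcal D\ge c$ for large $n$.\qed

\section{Examples}

\noindent{\bf The Heisenberg triangular lattice.} Let $\Gamma=\mathbb H^3(\mathbb Z)$ be generated by $\gamma_1=(1,0,0)$ and $\gamma_2=(0,1,0)$. In exponential coordinates, $\gamma_1\gamma_2=(1,1,\frac12)$. Consider the simple random walk with steps $\gamma_1^{\pm1},\gamma_2^{\pm1},(\gamma_1\gamma_2)^{\pm1}$, realized by the inclusion $\Gamma\subset G$. It is symmetric, so $p_\ve=p_0$. By Theorem \ref{main}, its coordinates can be matched with those of $Z$ up to time $n$, with errors $O(\log n)$, $O(\log n)$ and $O(\sqrt n\log n)$ in every $L^q$. The mean of the product of the first and third coordinates of a step is $1/6$, so Theorem \ref{neg}(a) also applies. For $1<q<\infty$ and large $n$, we conclude that
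$$
n^{c}\le\inf_{\text{couplings}}\Big\|\max_{k\le n}\dcc(\xi_k,Z_k)\Big\|_q\le Cn^{1/4}(\log n)^{1/2}.
$$
We do not know the correct exponent in this intrinsic problem.

\head{A group that is not stratified.} Let $\g$ have the basis $X_1,\dots,X_5$ and the non-zero brackets
$$
[X_1,X_2]=X_4,\qquad[X_1,X_4]=[X_2,X_3]=X_5 .
$$
Its layers are spanned by $\{X_1,X_2,X_3\}$, $\{X_4\}$ and $\{X_5\}$, and $X_3$ is central in the limit group. Take the simple random walk with steps $\pm X_1,\pm X_2,\pm X_3$. For $g=\sum g_iX_i$ we have $g^{-1}*(g\cdot X_3)=X_3+\frac12g_2X_5$. Since $g_2$ is typically of order $\sqrt n$, the third layer of $\Y_s^{-1}*\Y_{s+1/n}$ is of order $1/n$ at such steps. Thus $\varrho_\alpha(\Y,Y)\to\infty$ in probability for $1/3<\alpha<1/2$, under every coupling. This explains the hypothesis of Corollary \ref{cor}(2), and the definition of $\Y_{s,t}$ in Theorem \ref{main}.

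\head{Unbounded realizations.} Let $X=\mathbb Z$ and $\Gamma=2\mathbb Z$, with the simple random walk. Put $\Phi^{(0)}(x)=x$, and $\Phi^{(\ve)}(x)=x+(-1)^x\ve^{-2}$ for $\ve>0$. This family satisfies (A1) and (A2) of \cite{IKN2}, yet $|\Y_0|\to\infty$. So those two conditions cannot replace a bound such as (B).

\begin{thebibliography}{99}
\bibitem{BS} E. Bashtova and A. Shashkin: {\it Strong Gaussian approximation for cumulative processes}, arXiv:2006.09583.
\bibitem{BB} T. B\'enard and E. Breuillard: {\it The central limit theorem on nilpotent Lie groups}, arXiv:2302.06024.
\bibitem{BJ} M. Bonnefont and N. Juillet: {\it Couplings in $L^p$ distance of two Brownian motions and their L\'evy area}, arXiv:1801.04109.
\bibitem{BFH} E. Breuillard, P. Friz and M. Huesmann: {\it From random walks to rough paths}, arXiv:0810.2681.
\bibitem{CD} L. Coutin and L. Decreusefond: {\it Stein's method for rough paths}, arXiv:1707.01269.
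\bibitem{D} A. Davie: {\it KMT theory applied to approximations of SDE}, in Stochastic Analysis and Applications 2014, Springer, 2014.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi: {\it On a new law of large numbers}, J. Analyse Math. {\bf 23} (1970), pp. 103--111.
\bibitem{F} G. Flint: {\it Wasserstein approximations of the L\'evy area random walk via polynomial perturbations of Gaussian distributions}, arXiv:1605.08996.
\bibitem{FK} P. Friz and Y. Kifer: {\it Almost sure diffusion approximation in averaging via rough paths theory}, arXiv:2111.05390.
\bibitem{FV} P. Friz and N. Victoir: Multidimensional Stochastic Processes as Rough Paths, Cambridge Univ. Press, 2010.
\bibitem{I} S. Ishiwata: {\it A central limit theorem on a covering graph with a transformation group of polynomial growth}, J. Math. Soc. Japan {\bf 55} (2003), pp. 837--853.
\bibitem{IKK} S. Ishiwata, H. Kawabi and M. Kotani: {\it Long time asymptotics of non-symmetric random walks on crystal lattices}, J. Funct. Anal. {\bf 272} (2017), pp. 1553--1624.
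\bibitem{IKN1} S. Ishiwata, H. Kawabi and R. Namba: {\it Central limit theorems for non-symmetric random walks on nilpotent covering graphs: Part I}, Electron. J. Probab. {\bf 25} (2020), no. 86.
\bibitem{IKN2} S. Ishiwata, H. Kawabi and R. Namba: {\it Central limit theorems for non-symmetric random walks on nilpotent covering graphs: Part II}, arXiv:1808.08856 (2018).
\bibitem{K} Y. Kifer: {\it Limit theorems for signatures}, arXiv:2306.13376.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady: {\it An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete {\bf 32} (1975), pp. 111--131.
\bibitem{KS} M. Kotani and T. Sunada: {\it Large deviation and the tangent cone at infinity of a crystal lattice}, Math. Z. {\bf 254} (2006), pp. 837--870.
\bibitem{Ku} K. Kuwada: {\it Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. {\bf 258} (2010), pp. 3758--3774.
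\bibitem{L} T. Lyons: {\it Differential equations driven by rough signals}, Rev. Mat. Iberoamericana {\bf 14} (1998), pp. 215--310.
\bibitem{MR} F. Merlev\`ede and E. Rio: {\it Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. {\bf 20} (2015).
\bibitem{N} R. Namba: {\it Edgeworth expansions for centered random walks on covering graphs of polynomial volume growth}, arXiv:2011.13783.
\bibitem{S} V. Strassen: {\it The existence of probability measures with given marginals}, Ann. Math. Statist. {\bf 36} (1965), pp. 423--439.
\bibitem{W} P. Whittle: {\it Some distribution and moment formulae for the Markov chain}, J. Roy. Statist. Soc. Ser. B {\bf 17} (1955), pp. 235--242.
\bibitem{Z} A. Yu. Zaitsev: {\it Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Statist. {\bf 2} (1998), pp. 41--108.
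\end{thebibliography}
\end{document}
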